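\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dtau}{\mathrm{d}\tau}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Quaternionic and octonionic spherical harmonics]{Sharp $L^q$ bounds for quaternionic\\ and octonionic spherical harmonics}
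\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, the $L^2\to L^q$ norms of the projections onto quaternionic and octonionic spherical harmonics, for all values of the two indices and all $2\le q\le\infty$. In the quaternionic case the sharp upper bound was known when one index stays bounded. We deduce the result from a Kenig--Ruiz--Sogge inequality for connection Laplacians on a closed manifold, which includes the endpoint exponent and is uniform in the representation of the structure group. The region of spectral parameters in this inequality is optimal for the Hopf bundles.
\end{abstract}

\maketitle

\section{Introduction and main results}

A classical theorem of Sogge \cite{So86,So88} describes how strongly an eigenfunction of the Laplacian can concentrate. Throughout this paper we write, for $2\le q\le\infty$,
$$
\rho=\frac12-\frac1q\,,\qquad \kappa_n(q)=\min\Big\{\frac12,\frac{(n+1)\rho}{2}\Big\}\,,\qquad \sigma_n(q)=n\rho-\kappa_n(q)\,.
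$$
The theorem says that on a closed Riemannian manifold of dimension $n$,
\begin{equation}\label{eq:sogge}
\|u\|_q\le C(1+\mu)^{\sigma_n(q)}\|u\|_2\qquad\text{if}\quad -\Delta u=\mu^2u\,,\quad\mu\ge0\,,
\end{equation}
and that on the sphere this is attained, up to a constant, in every eigenspace. The two regimes meet at $q_n=2(n+1)/(n-1)$. For $n=1$ we have $\sigma_1=0$ and the statement is trivial.

On the spheres that carry a Hopf fibration, the spherical harmonics split further. Let $\K$ be the algebra of complex numbers, quaternions or octonions, let $d\in\{2,4,8\}$ be its real dimension, and let $n$ be a positive multiple of $d$, with $n=8$ if $d=8$. The $\K$-lines cut the unit sphere $S\subset\K\times\K^{n/d}=\R^{d+n}$ into great spheres $\Sph^{d-1}$. These are the fibres of a Riemannian submersion onto a projective space of real dimension $n$. For $k,m\ge0$ let $\mathcal H_{k,m}$ be the space of spherical harmonics of degree $2k+m$ on $S$ whose restriction to every fibre is a spherical harmonic of degree $m$. Then $L^2(S)$ is the orthogonal sum of the $\mathcal H_{k,m}$, and we denote the corresponding projections by $\pi_{k,m}$. The sub-Laplacian, that is, the Laplacian of $S$ minus the Laplacian of the fibres, acts on $\mathcal H_{k,m}$ as multiplication by $-E_{k,m}$, where
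\begin{equation}\label{eq:Ekm}
E_{k,m}=4k(k+m)+2k(d-2)+(2k+m)n\,.
\end{equation}

It is natural to ask for the analogue of \eqref{eq:sogge} on $\mathcal H_{k,m}$. For complex spheres this question was answered by Casarino \cite{Ca03,Ca09}; the closely related problem for the twisted Laplacian was solved by Koch and Ricci \cite{KR}. For quaternionic spheres, Casarino and Ciatti \cite{CC} obtained sharp bounds when one of the indices $k$ and $m$ stays bounded. Bramati, Casarino and Ciatti \cite{BCC} then proved lower bounds without this restriction. To our knowledge, the upper bound with both indices large has remained open, as has the octonionic case. We settle both.

\begin{theorem}\label{th:hopf}
Let $\K$, $d$ and $n$ be as above and let $2\le q\le\infty$. Then, for all $k,m\ge0$,
\begin{equation}\label{eq:hopf}
\|\pi_{k,m}\|_{L^2(S)\to L^q(S)}\approx(1+k+m)^{\frac{n\rho}2}\,(1+k)^{\frac{n\rho}{2}-\kappa_n(q)}\,(1+m)^{\sigma_{d-1}(q)}\,,
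\end{equation}
where the ratio of the two sides is bounded above and below by positive constants depending only on $n$, $d$ and $q$.
\end{theorem}

In \cite{CC,BCC} the indices are $\ell=k+m$ and $\ell'=k$, and one considers the norm from $L^{q'}$ to $L^2$, which is the same by duality.

The upper bound does not depend on the symmetries of the sphere. It comes from a resolvent estimate, which we now describe. Let $M$ be a closed Riemannian manifold of dimension $n\ge2$, let $G$ be a compact Lie group with a fixed Euclidean norm on its Lie algebra $\g$, and let $P\to M$ be a principal $G$-bundle with a fixed connection. A finite-dimensional unitary representation $\tau$ of $G$ defines a Hermitian vector bundle $\mathcal E_\tau$ with a connection $\nabla$. We set
$$
H_\tau=\nabla^*\nabla\,,\qquad |\tau|=\sup\{\|\dtau(Y)\|:\ Y\in\g,\ |Y|\le1\}\,.
$$
The $L^q$ norm of a section of $\mathcal E_\tau$ is the $L^q(M)$ norm of its pointwise length.

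\begin{theorem}\label{th:res}
Let $\delta>0$ and $2(n+1)/(n-1)\le q\le 2n/(n-2)$, $q<\infty$. Then there is a constant $C$, independent of $\tau$, such that
\begin{equation}\label{eq:res}
\big\|(H_\tau-z)^{-1}\big\|_{L^{q'}\to L^q}\le C|z|^{n\rho-1}
\end{equation}
for all $z\in\C$ with
\begin{equation}\label{eq:region}
\dist(z,[0,\infty))\ge\delta\big(1+|z|^{1/2}+|\tau|\big)\,.
\end{equation}
\end{theorem}

For the Laplacian in $\R^n$, inequality \eqref{eq:res} is due to Kenig, Ruiz and Sogge \cite{KRS}. For trivial $\tau$, Theorem \ref{th:res} was proved by Dos Santos Ferreira, Kenig and Salo \cite{DKS} at $q=2n/(n-2)$ and by Frank and Schimmer \cite{FS} at $q=q_n$. Related bounds for abelian magnetic fields in $\R^n$ can be found in \cite{CK,JLR}. What is new here is the uniformity for a non-abelian group, where the rank of $\mathcal E_\tau$ is unbounded.

Theorem \ref{th:res} gives a two-parameter version of \eqref{eq:sogge} on every Riemannian submersion $N\to M$ with totally geodesic fibres. Here the Laplacian of $N$ is the sum of two commuting operators, the Laplacian $\Delta_v$ of the fibres and the horizontal Laplacian $\Delta_h$ \cite{BB}.

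\begin{corollary}\label{cor:sub}
Let $N\to M$ be a Riemannian submersion of closed connected manifolds with $\dim M=n\ge2$, whose fibres are connected, totally geodesic and of dimension $d-1\ge1$. Let $2\le q\le\infty$. Then there is a constant $C$ with the following property. If $-\Delta_hu=Eu$ and $-\Delta_vu=\mu^2u$ with $\mu\ge0$, and if $\lambda=(1+E+\mu)^{1/2}$, then
\begin{equation}\label{eq:sub}
\|u\|_{L^q(N)}\le C\lambda^{n\rho}\Big(\frac{\lambda+\mu}{\lambda^2}\Big)^{\kappa_n(q)}(1+\mu)^{\sigma_{d-1}(q)}\,\|u\|_{L^2(N)}\,.
\end{equation}
\end{corollary}

This applies, for instance, to frame bundles and to arbitrary Kaluza--Klein metrics. For more general group actions, Ramacher \cite{Ra} has proved $L^q$ bounds on isotypic components which are sharp in the eigenvalue, but not in the representation. By Theorem \ref{th:hopf}, inequality \eqref{eq:sub} is sharp in both parameters for the Hopf fibrations. The same examples show that the region \eqref{eq:region} cannot be enlarged in general.

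\begin{proposition}\label{prop:opt}
Let $P$ be the principal $O(d)$-bundle of a Hopf fibration, let $\tau_m$ be the representation on spherical harmonics of degree $m$ on $\Sph^{d-1}$, and let $q$ be as in Theorem \ref{th:res}. Then there is a $c>0$ such that for all $(k,m)\ne(0,0)$ and all $z=E_{k,m}+\ii\omega$ with $0<\omega\le E_{k,m}$,
$$
\big\|(H_{\tau_m}-z)^{-1}\big\|_{L^{q'}\to L^q}\ge c\,\frac{1+|z|^{1/2}+|\tau_m|}{\omega}\,|z|^{n\rho-1}\,.
$$
\end{proposition}

The lower bounds are proved in Section \ref{sec:opt} by means of two explicit families of harmonics. For the quaternions, lower bounds of this kind are the subject of \cite{BCC}; our computation treats the three algebras together.

We next explain the proof of Theorem \ref{th:res}. A particle of momentum $\lambda$ in a field of strength $|\tau|$ moves almost along a geodesic over distances smaller than $\lambda/|\tau|$. We therefore split the resolvent into dyadic pieces up to this length, and a remainder. Since the bending of a trajectory depends on the internal state of the particle, the pieces do not have scalar phases, and we cannot apply the Carleson--Sj\"olin theorem to them. Instead we prove a single estimate, a pointwise bound on their kernels in operator norm (Lemma \ref{lem:kernel}). It is obtained from a scalar WKB construction on $M\times G$, in which the group variable is rescaled by the square of the length scale, as in the work of Rothschild and Stein \cite{RS}, followed by transference in the sense of Coifman and Weiss \cite{CW}. (A different semiclassical calculus on principal bundles, with parameter $1/|\tau|$, has been developed in \cite{CL}.)

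At $q=q_n$ all dyadic pieces have the same size, and adding their norms loses a logarithm. To avoid this we use the argument of Frank and Schimmer \cite{FS}, which goes back to Guti\'errez \cite{Gu} and Bourgain \cite{Bo}: one proves restricted weak type bounds at two points off the line of duality and interpolates between them. This argument also needs bounds for the pieces with values in $L^2$. As in the work of Bak and Seeger \cite{BS}, we get these from a first application of the same summation, so no information beyond the size of the kernels is required.

\section{Dyadic parametrix}\label{sec:par}

From now on, implicit constants are independent of $\tau$, $\lambda$ and $z$. The Riesz--Thorin and Marcinkiewicz theorems hold for sections of $\mathcal E_\tau$ with constants independent of the rank. Indeed, the norm of $T:L^p\to L^q$ is the supremum of the norms of the scalar operators $\phi\mapsto (T(\phi e),e')_{\mathcal E_\tau}$, where $e$ and $e'$ run through the measurable sections of length one.

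We fix $\lambda\ge1$ and put $L=\lambda^{-2}H_\tau$ and $\widehat\beta(s)=\int\beta(t)\e^{-\ii ts}\dd t$. Let $\epsilon$ be the constant from Lemma \ref{lem:kernel} below. Let $J$ be the largest positive integer with $2^J\le\epsilon\lambda^2/(\lambda+|\tau|)$, and $J=0$ if there is none. In either case,
\begin{equation}\label{eq:J}
2^{J+1}>\epsilon\lambda^2/(\lambda+|\tau|)\,.
\end{equation}
By a \emph{dyadic sum} we mean an operator
$$
T=\sum_{j=0}^JT_j\,,\qquad T_j=2^j\,\widehat\beta_j\big(2^j(L-1)\big)\,,
$$
where the $\beta_j$ are smooth and supported in $[-2,2]$, and vanish on $[-1/2,1/2]$ for $j\ge1$. Our estimates depend on the $\beta_j$ only through bounds on their derivatives which are uniform in $j$. The adjoint of a dyadic sum is again a dyadic sum.

\begin{proposition}\label{prop:weak}
Let $p_0=\frac{2n(n+1)}{n^2+4n-1}$ and $q_0=\frac{2n}{n-1}$, and let $T$ be a dyadic sum. If $f$ and $g$ are sections with $|f|\le\one_A$ and $|g|\le\one_B$ for measurable $A,B\subset M$, then
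$$
|\langle Tf,g\rangle|\lesssim\lambda^{\frac{2n}{n+1}}|A|^{1/p_0}|B|^{1/q_0'}\,.
$$
\end{proposition}

\begin{corollary}\label{cor:strong}
If $T$ is a dyadic sum and $q_n\le q\le\infty$, then $\|T\|_{L^{q'}\to L^q}\lesssim\lambda^{2n\rho}$.
\end{corollary}

The proofs rest on three lemmas. The first one collects consequences of the diamagnetic inequality.

\begin{lemma}\label{lem:dia}
\textup{(a)} For $1\le p\le q\le\infty$ and $t>0$ we have $\|\e^{-tH_\tau}\|_{L^p\to L^q}\lesssim(1+t^{-n/2})^{1/p-1/q}$.

\textup{(b)} If $|\Phi(s)|\le(1+s)^{-n}$ for $s\ge0$, then $\|\Phi(L)\|_{L^2\to L^\infty}\lesssim\lambda^{n/2}$ and $\|\Phi(L)\|_{L^1\to L^\infty}\lesssim\lambda^{n}$.

\textup{(c)} If $|\Phi(s)|\le(1+s)^{-1}$ for $s\ge0$ and $q$ is as in Theorem \ref{th:res}, then $\|\Phi(L)\|_{L^{q'}\to L^q}\lesssim\lambda^{2n\rho}$.
\end{lemma}

\begin{proof}
Part (a) follows from the pointwise bound $|\e^{-tH_\tau}u|\le\e^{t\Delta}|u|$, valid for every unitary connection \cite{HSU}, and the usual heat kernel bound on $M$. Inserting (a) into $\Gamma(n/2)(1+L)^{-n/2}=\int_0^\infty t^{n/2-1}\e^{-t}\e^{-tL}\dd t$ gives $\|(1+L)^{-n/2}\|_{L^2\to L^\infty}\lesssim\lambda^{n/2}$. Kato's inequality $|\mathrm d|u||\le|\nabla u|$ and the Gagliardo--Nirenberg--Sobolev inequality for $|u|$ give $\|(1+L)^{-1/2}\|_{L^2\to L^q}\lesssim\lambda^{n\rho}$. Now (b) and (c) follow by duality and the spectral theorem.
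\end{proof}

The second lemma is the main new estimate. We prove it in the appendix.

\begin{lemma}\label{lem:kernel}
There is an $\epsilon\in(0,1)$, independent of $\tau$ and $\lambda$, with the following property. If $(\lambda+|\tau|)/(\epsilon\lambda^2)\le h\le1$ and $\beta$ is smooth and supported in $\{1/2\le|t|\le2\}$, then
$$
\big\|\widehat\beta\big((L-1)/h\big)\big\|_{L^1\to L^\infty}\lesssim\lambda^nh^{\frac{n+1}2}\,.
$$
The constant depends on $\beta$ only through bounds on finitely many derivatives.
\end{lemma}

We apply this with $h=2^{-j}$ for $1\le j\le J$, and use Lemma \ref{lem:dia}(b) for $j=0$. Together with the spectral theorem this shows that the terms of a dyadic sum satisfy
\begin{equation}\label{eq:pieces}
\|T_j\|_{L^2\to L^2}\lesssim2^j\,,\qquad\|T_j\|_{L^1\to L^\infty}\lesssim\lambda^n2^{-j\frac{n-1}2}\,.
\end{equation}

For the third lemma we fix $\chi\in C_0^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$.

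\begin{lemma}\label{lem:maj}
Let $0\le j\le J$ and let $\Phi$ be a Schwartz function. Then there is a dyadic sum $T'$ such that $2^j|\Phi|\big(2^j(L-1)\big)\le T'$ as operators in $L^2$. The bounds for the functions defining $T'$ are uniform in $j$ and for $\Phi$ in bounded subsets of the Schwartz space.
\end{lemma}

\begin{proof}
Choose a smooth $\gamma_0$, supported in $[-1,1]$, with $\widehat\gamma_0\ge\one_{[-1,1]}$ on $\R$. For $l\in\mathbb Z$ let $c_l=\sup_{|s-l|\le1}|\Phi(s)|$, and put $\gamma(t)=\gamma_0(t)\sum_lc_l\e^{\ii lt}$. This function is smooth and supported in $[-1,1]$, and $\widehat\gamma=\sum_lc_l\widehat\gamma_0(\cdot-l)\ge|\Phi|$. The operator
$$
T'=2^j\widehat\gamma\big(2^j(L-1)\big)=\int\gamma(2^{-j}t)\e^{-\ii t(L-1)}\dd t
$$
is the dyadic sum with $\beta_0(t)=\chi(t)\gamma(2^{-j}t)$, $\beta_l(t)=(\chi(t)-\chi(2t))\gamma(2^{l-j}t)$ for $1\le l\le j$, and $\beta_l=0$ for $l>j$.
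\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
In this proof we multiply the measure on $M$ by $\lambda^n$. Since $1/p_0-1/q_0=2/(n+1)$, this removes the powers of $\lambda$ both from \eqref{eq:pieces} and from the assertion. We write $a=|A|$ and $b=|B|$. We use twice that, for fixed $\alpha,\alpha'>0$ and all $X,Y>0$,
\begin{equation}\label{eq:sum}
\sum_{j\in\mathbb Z}\min\{2^{j\alpha}X,2^{-j\alpha'}Y\}\lesssim X^{\frac{\alpha'}{\alpha+\alpha'}}Y^{\frac{\alpha}{\alpha+\alpha'}}\,,
\end{equation}
as one sees by splitting the sum where the two terms are equal.

\emph{Step 1.} By \eqref{eq:pieces}, $|\langle T_jf,g\rangle|\lesssim\min\{2^j(ab)^{1/2},2^{-j(n-1)/2}ab\}$. Hence, by \eqref{eq:sum}, every dyadic sum satisfies
\begin{equation}\label{eq:diag}
|\langle Tf,g\rangle|\lesssim(ab)^{\frac{n+3}{2(n+1)}}\,.
\end{equation}

\emph{Step 2.} Lemma \ref{lem:maj} with $\Phi=|\widehat\beta_j|^2$ gives a dyadic sum $T'$ with $T_j^*T_j\le2^jT'$. Applying \eqref{eq:diag} to $T'$ with $g=f$, we find $\|T_jf\|_2\lesssim2^{j/2}a^{(n+3)/(2(n+1))}$. Therefore
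$$
|\langle T_jf,g\rangle|\lesssim\min\Big\{2^{j/2}a^{\frac{n+3}{2(n+1)}}b^{1/2},\ 2^{-j\frac{n-1}2}ab\Big\}\,,
$$
and \eqref{eq:sum} yields
$$
|\langle Tf,g\rangle|\lesssim\Big(a^{\frac{n+3}{2(n+1)}}b^{1/2}\Big)^{\frac{n-1}n}(ab)^{\frac1n}=a^{\frac{n^2+4n-1}{2n(n+1)}}\,b^{\frac{n+1}{2n}}\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strong}]
Proposition \ref{prop:weak}, applied to $T$ and $T^*$, says that $T$ is of restricted weak types $(p_0,q_0)$ and $(q_0',p_0')$, with constants $\lesssim\lambda^{2n/(n+1)}$. We have $p_0\ne q_0'$, and the midpoint of $(1/p_0,1/q_0)$ and $(1/q_0',1/p_0')$ is $(1/q_n',1/q_n)$. Since $q_n'\le q_n$, the Marcinkiewicz theorem \cite[Chapter V, Theorem 3.15]{SW} gives the strong bound for $q=q_n$. For $q>q_n$, Riesz--Thorin interpolation in \eqref{eq:pieces} gives $\|T_j\|_{L^{q'}\to L^q}\lesssim\lambda^{2n\rho}2^{j(1-(n+1)\rho)}$, and this is summable.
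\end{proof}

\section{Resolvent and eigenfunction estimates}

\begin{proof}[Proof of Theorem \ref{th:res}]
Suppose first that $\re z<1$ or $|\im z|>\re z$. Then \eqref{eq:region} implies $|z|\ge\delta$ and $\dist(z,[0,\infty))\gtrsim1+|z|$, and hence $|E-z|\gtrsim1+|z|+E$ for all $E\ge0$. The claim follows from Lemma \ref{lem:dia}(c) with $\lambda^2=1+|z|$.

In the remaining case we may assume, by taking adjoints, that $z=\lambda^2(1+\ii\omega)$ with $\lambda\ge1$ and $0<\omega\le1$. We have to show that $(L-1-\ii\omega)^{-1}$ has norm $\lesssim\lambda^{2n\rho}$ from $L^{q'}$ to $L^q$. By \eqref{eq:region} and \eqref{eq:J},
\begin{equation}\label{eq:omega}
2^J\omega\ge\epsilon\delta/2\,.
\end{equation}
We write
$$
(L-1-\ii\omega)^{-1}=\ii\int_0^\infty\e^{-\omega t}\e^{-\ii t(L-1)}\dd t=R_0+T+R_1\,,
$$
where the three terms arise by inserting the factors $\chi(t)$, $\chi(2^{-J}t)-\chi(t)$ and $1-\chi(2^{-J}t)$.

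An integration by parts shows that $R_0=\Phi(L)$ with $|\Phi(s)|\lesssim(1+s)^{-1}$, so $R_0$ is covered by Lemma \ref{lem:dia}(c). The operator $T$ is the dyadic sum with $\beta_0=0$ and
$$
\beta_j(t)=\ii\,\one_{\{t>0\}}\,(\chi(t)-\chi(2t))\,\e^{-2^j\omega t}\,,\qquad1\le j\le J\,.
$$
These functions have uniformly bounded derivatives, so $T$ is covered by Corollary \ref{cor:strong}. Finally, $R_1=2^J\Phi(2^J(L-1))$, where $\Phi$ is now the Fourier transform of $\ii\one_{\{t>0\}}(1-\chi(t))\e^{-2^J\omega t}$. By \eqref{eq:omega}, $\Phi$ lies in a bounded subset of the Schwartz space. Lemma \ref{lem:maj} provides a dyadic sum $T'$ with $|R_1|\le T'$. By the spectral theorem and Corollary \ref{cor:strong},
$$
|\langle R_1f,g\rangle|\le\langle T'f,f\rangle^{1/2}\langle T'g,g\rangle^{1/2}\lesssim\lambda^{2n\rho}\|f\|_{q'}\|g\|_{q'}\,.\qedhere
$$
\end{proof}

As in \cite{BSSY,FS}, the imaginary part of the resolvent controls spectral clusters.

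\begin{corollary}\label{cor:cluster}
Let $\delta>0$ and $2\le q\le\infty$. If $\lambda\ge1$ and $\delta(\lambda+|\tau|)\le w\le2\lambda^2$, then $\Pi=\one_{[\lambda^2-w,\lambda^2+w]}(H_\tau)$ satisfies
$$
\|\Pi\|_{L^2\to L^q}\lesssim\lambda^{n\rho}\big(w/\lambda^2\big)^{\kappa_n(q)}\,.
$$
\end{corollary}

\begin{proof}
The point $z=\lambda^2+\ii w$ satisfies \eqref{eq:region} with $\delta/3$ in place of $\delta$, and $\Pi\le2w\im(H_\tau-z)^{-1}$. For $q=q_n$, Theorem \ref{th:res} thus gives $\|\Pi f\|_2^2\lesssim w\lambda^{2n\rho-2}\|f\|_{q'}^2$, which is dual to the claim. For $2\le q<q_n$ we use H\"older's inequality and $\|\Pi\|_{L^2\to L^2}\le1$. For $q>q_n$ we write $\Pi=\e^{-L}\Pi(\e^L\Pi)$. The last factor has norm at most $\e^3$ in $L^2$, and $\|\e^{-L}\|_{L^{q_n}\to L^q}\lesssim\lambda^{n(1/q_n-1/q)}$ by Lemma \ref{lem:dia}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sub}]
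Let $F_x$ be the fibre over $x\in M$, let $F$ be a fixed fibre, and let $G$ be the isometry group of $F$. By a theorem of Hermann \cite{He} (see also \cite[Chapter 9]{Be}), the horizontal lifts of a curve in $M$ define isometries between the fibres over its endpoints. Thus the isometries $F\to F_x$ form a principal $G$-bundle $P$, and the horizontal distribution defines a connection on it.

Let $\tau$ be the representation of $G$ on $V=\ker(\Delta_F+\mu^2)\subset L^2(F)$. A function $u$ on $N$ with $-\Delta_vu=\mu^2u$ is the same thing as a section $\widetilde u$ of $\mathcal E_\tau$, with $|\widetilde u(x)|=\|u\|_{L^2(F_x)}$. Differentiation along horizontal lifts corresponds to $\nabla$, and $-\Delta_h$ corresponds to $H_\tau$. An element $Y\in\g$ acts as a Killing field on $F$, so $\|Yv\|_2\lesssim|Y|\,\|\mathrm dv\|_2=|Y|\mu\|v\|_2$ for $v\in V$. This means that $|\tau|\lesssim\mu$.

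Inequality \eqref{eq:sogge} on each fibre gives
\begin{equation}\label{eq:fibre}
\|u\|_{L^q(N)}\lesssim(1+\mu)^{\sigma_{d-1}(q)}\|\widetilde u\|_q\,,\qquad\|u\|_{L^2(N)}=\|\widetilde u\|_2\,.
\end{equation}
With $w=\lambda+\mu$ we have $\lambda+|\tau|\lesssim w\le2\lambda^2$ and $|E-\lambda^2|=1+\mu\le w$. Hence $\widetilde u=\Pi\widetilde u$, and Corollary \ref{cor:cluster} gives \eqref{eq:sub}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:hopf}]
The fibres of a Hopf fibration are totally geodesic. On $\mathcal H_{k,m}$ we have $E=E_{k,m}$ and $\mu^2=m(m+d-2)$, so by \eqref{eq:Ekm}
\begin{equation}\label{eq:param}
\lambda^2\approx(1+k)(1+k+m)\,,\qquad\lambda+\mu\approx1+k+m\,,\qquad\mu\approx m\,.
\end{equation}
With these values the constant in \eqref{eq:sub} becomes the right side of \eqref{eq:hopf}.
\end{proof}

\section{Optimality for Hopf fibrations}\label{sec:opt}

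We need the following inequality of Bernstein type, which bounds the norm on one fibre by the norm on the total space.

\begin{lemma}\label{lem:bern}
In the setting of Corollary \ref{cor:sub} we have $\|u\|_{L^q(F_x)}\lesssim\lambda^{n/q}\|u\|_{L^q(N)}$ for all $x\in M$.
\end{lemma}

\begin{proof}
We may assume that $q<\infty$. Let $\phi(x)=\int_{F_x}|u|^q$. Since horizontal transport preserves the volume of the fibres and $|\cdot|^q$ is a convex $C^2$ function,
$$
\Delta\phi=\int_{F_x}\Delta_h|u|^q\ge q\int_{F_x}|u|^{q-2}\re(\overline u\Delta_hu)=-qE\phi\,.
$$
Therefore $\e^{tqE}\e^{t\Delta}\phi$ is pointwise non-decreasing in $t$. Taking $t=\lambda^{-2}$ we get $\phi\le\e^q\e^{\lambda^{-2}\Delta}\phi\lesssim\lambda^n\|\phi\|_1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:hopf}]
We write the points of $S$ as $(a,b)$ with $a\in\K$ and $b=(b_1,\ldots,b_{n/d})\in\K^{n/d}$. A fibre is either contained in $\{a=0\}$ or of the form
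$$
\big\{(a,wa):\ |a|^2=(1+|w|^2)^{-1}\big\}\qquad\text{with}\ w\in\K^{n/d}\,.
$$
Thus $|a|$ and $a\overline b_1$ are constant on each fibre. Moreover, if $Y$ is a homogeneous harmonic polynomial of degree $m$ on $\K=\R^d$, then $Y(a)$ restricts to a spherical harmonic of degree $m$ on each fibre.

\emph{Step 1.} Let $2\le q\le q_n$. We extend the product, the conjugation and the Euclidean scalar product $(\cdot,\cdot)$ of $\K$ complex (bi)linearly to $\K\otimes\C$. Let $e_1\in\K$ be an imaginary unit and $e=1+\ii e_1\in\K\otimes\C$, so that $(e,e)=(\overline e,\overline e)=0$. Put
$$
\zeta=(a,e)\,,\qquad Q=(a\overline b_1,e)=(a,eb_1)=(\overline ea,b_1)\,,\qquad u=\zeta^mQ^k\,.
$$
Both $\zeta$ and $Q$ are harmonic, with $\nabla_a\zeta=e$, $\nabla_aQ=eb_1$ and $\nabla_{b_1}Q=\overline ea$. The identity $(xy,xy')=(x,x)(y,y')$ holds in $\K$ and hence in $\K\otimes\C$. It shows that $(\nabla\zeta,\nabla\zeta)=(\nabla\zeta,\nabla Q)=(\nabla Q,\nabla Q)=0$. Consequently $u$ is harmonic, and $u\in\mathcal H_{k,m}$.

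For $s\ge1$ we integrate $|u|^{2s}\e^{-|a|^2-|b|^2}$ over $\R^{d+n}$, first in $b$ and then in $a$. Note that $|Q|^2=(a,b_1)^2+(e_1a,b_1)^2$, where $a$ and $e_1a$ are orthogonal and of equal length. Comparing with polar coordinates we obtain
$$
\int_S|u|^{2s}=c_{n,d}\,\frac{\Gamma(sk+1)\,\Gamma(sm+1)\,\Gamma(s(k+m)+\frac d2)}{\Gamma(sm+\frac d2)\,\Gamma(s(2k+m)+\frac{n+d}2)}\,.
$$
By Stirling's formula, $\Gamma(st+c)\approx(st/\e)^{st}(1+t)^{c-1/2}$ for fixed $s,c>0$ and all $t\ge0$, with $0^0=1$. Hence
$$
\int_S|u|^{2s}\approx\Big(\frac{k^k(k+m)^{k+m}}{(2k+m)^{2k+m}}\Big)^s(1+k)^{\frac12}(1+m)^{-\frac{d-2}2}(1+k+m)^{-\frac n2}\,.
$$
Taking $s=q/2$ and $s=1$ gives
$$
\|u\|_q/\|u\|_2\approx(1+k+m)^{\frac{n\rho}2}(1+k)^{-\frac\rho2}(1+m)^{\frac{(d-2)\rho}2}\,.
$$
Since $\rho\le1/(n+1)<1/d$, this is the right side of \eqref{eq:hopf}.

\emph{Step 2.} Let $q_n\le q\le\infty$. By the sharpness of \eqref{eq:sogge} on $\Sph^{d-1}$, there is a homogeneous harmonic polynomial $Y$ of degree $m$ with $\|Y\|_{L^2(\Sph^{d-1})}=1$ and $\|Y\|_{L^q(\Sph^{d-1})}\gtrsim(1+m)^{\sigma_{d-1}(q)}$. With $\alpha=n/2-1$ and $\beta=m+d/2-1$ we put
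$$
u=Y(a)\sum_{l=0}^k\binom{k+\alpha}{l}\binom{k+\beta}{k-l}|a|^{2l}(-|b|^2)^{k-l}\,.
$$
Differentiating term by term, one checks that $u$ is harmonic, so $u\in\mathcal H_{k,m}$. On $S$ the sum equals the Jacobi polynomial $P_k^{(\alpha,\beta)}(2|a|^2-1)$, and by \cite[(4.3.2) and (4.3.3)]{Sz}
\begin{align*}
\|u\|_2^2&=c_{n,d}'\int_0^1t^\beta(1-t)^\alpha P_k^{(\alpha,\beta)}(2t-1)^2\dd t\\
&=\frac{c_{n,d}'\,\Gamma(k+\alpha+1)\Gamma(k+\beta+1)}{(2k+\alpha+\beta+1)\,k!\,\Gamma(k+\alpha+\beta+1)}\approx(1+k)^\alpha(1+k+m)^{-\alpha-1}\,.
\end{align*}
On the fibre $F_0=\{b=0\}$ we have $u=\binom{k+\alpha}kY$, and $\binom{k+\alpha}k\approx(1+k)^\alpha$. By Lemma \ref{lem:bern},
$$
\frac{\|u\|_q}{\|u\|_2}\gtrsim\lambda^{-\frac nq}\,\frac{\|u\|_{L^q(F_0)}}{\|u\|_2}\gtrsim\lambda^{-\frac nq}(1+k)^{\frac n4-\frac12}(1+k+m)^{\frac n4}(1+m)^{\sigma_{d-1}(q)}\,.
$$
In view of \eqref{eq:param} and $\kappa_n(q)=1/2$, this is again the right side of \eqref{eq:hopf}.
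\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
Let $\Pi$ be the projection onto the kernel of $H_{\tau_m}-E_{k,m}$. By \eqref{eq:fibre}, \eqref{eq:param} and the lower bound in Theorem \ref{th:hopf},
$$
\|\Pi\|_{L^{q'}\to L^2}^2\gtrsim(1+m)^{-2\sigma_{d-1}(q)}\|\pi_{k,m}\|^2_{L^2\to L^q}\gtrsim\lambda^{2n\rho-2}(\lambda+\mu)\,.
$$
The claim follows because $\Pi\le\omega\im(H_{\tau_m}-z)^{-1}$, $|z|\approx\lambda^2$ and $|\tau_m|\lesssim\mu$.
\end{proof}

\section*{Appendix}

Here we prove Lemma \ref{lem:kernel}. We identify $\g$ with $\R^\nu$. By $O(\epsilon)$ we denote a function which, along with each of its derivatives, is bounded by a constant times $\epsilon$. The constant may depend on the order of the derivative, but not on $\epsilon$, $h$, $\lambda$, $\tau$ or the point $x_0$ below. Matrices are always measured in the operator norm. In the course of the proof we impose finitely many smallness conditions on $\epsilon$.

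The operator $Q=\widehat\beta((L-1)/h)$ has a smooth kernel. We fix $x_0\in M$ and a unit vector $v$ in the fibre of $\mathcal E_\tau$ over $x_0$. We have to show that $|Q(\cdot,x_0)v|\lesssim\lambda^nh^{(n+1)/2}$ on $M$.

\emph{Step 1. Rescaling.} We use normal coordinates at $x_0$ and trivialize $P$ by radial parallel transport. Then $\nabla_j=\partial_j+\dtau(A_j)$, where the $\g$-valued functions $A_j$ do not depend on $\tau$ and vanish at the origin. By compactness, the derivatives of $A_j$ and of the metric are bounded uniformly in $x_0$. Put
$$
r=(h\lambda)^{-1}\,,\qquad s=r^2/\epsilon\,.
$$
The assumption on $h$ says that $r\le\epsilon\lambda/(\lambda+|\tau|)$, and therefore
\begin{equation}\label{eq:scales}
r\le\epsilon\,,\qquad s\le\epsilon\,,\qquad hs|\tau|=r|\tau|/(\epsilon\lambda)\le1\,.
\end{equation}
We dilate the coordinates, so that $x$ now denotes the point with normal coordinates $rx$. On $\{|x|<20\}$ we then have, with summation over repeated indices,
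$$
L=-h^2\gamma^{-1}\nabla_j\gamma g^{jl}\nabla_l\,,\qquad\nabla_j=\partial_j+s\,\dtau(a_j(x))\,,\qquad a_j(x)=\epsilon r^{-1}A_j(rx)\,,
$$
and the volume element is $r^n\gamma\dd x$ with $\gamma(0)=1$. The functions $g^{jl}-\delta^{jl}$, $\gamma-1$ and $a_j$ are $O(\epsilon)$. By \eqref{eq:scales}, so are the matrices $\alpha_j=-\ii hs\,\dtau(a_j)$.

If $w$ is a smooth section supported in $\{|x|\le10\}$ and $\Phi$ is bounded, then Lemma \ref{lem:dia}(b) and $\lambda r=1/h$ give
\begin{equation}\label{eq:rough}
\|\Phi(L)w\|_\infty\lesssim\lambda^{n/2}\|\Phi\|_\infty\|(1+L)^nw\|_2\lesssim h^{-n/2}\|\Phi\|_\infty\max_{|\mathbf m|\le2n}\|(h\partial)^{\mathbf m}w\|_\infty\,.
\end{equation}
This crude bound will take care of all error terms.

Let $\chi_0$ denote a smooth function on $\R^n$ or $\R^\nu$, supported in the unit ball and equal to one near the origin. For $\xi\in\R^n$ put $u_\xi=\chi_0(x)\e^{\ii x\cdot\xi/h}v$. By Fourier inversion, $Q(\cdot,x_0)v=(\lambda/2\pi)^n\int Qu_\xi\dd\xi$. It therefore suffices to prove that
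\begin{equation}\label{eq:goal}
\Big\|\int_{\R^n}Qu_\xi\dd\xi\Big\|_\infty\lesssim h^{\frac{n+1}2}\,.
\end{equation}
We fix $\psi\in C_0^\infty(\{1/4<|\xi|<2\})$ with $\psi=1$ for $1/2\le|\xi|\le3/2$.

\emph{Step 2. Frequencies away from the unit sphere.} Let $\xi$ be in the support of $1-\psi$. For a smooth vector-valued $b$ supported in the unit ball,
$$
(L-1)(\e^{\ii x\cdot\xi/h}b)=\e^{\ii x\cdot\xi/h}(\Lambda b+hDb)\,,\qquad\Lambda=g^{jl}(\xi_j+\alpha_j)(\xi_l+\alpha_l)-1\,.
$$
Here $D$ is a second order differential operator in $x$ whose coefficients, with all their derivatives, are $\lesssim1+|\xi|$. We have $\Lambda=|\xi|^2-1+(1+|\xi|^2)O(\epsilon)$ and $||\xi|^2-1|\ge(1+|\xi|^2)/3$. Thus for small $\epsilon$ the matrix $\Lambda$ is invertible, and $\Lambda^{-1}$ and its $x$-derivatives are $\lesssim(1+|\xi|)^{-2}$. Let $\mathcal L=(L-1)/h$. For a Schwartz function $\Phi$ it follows that
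$$
\Phi(\mathcal L)(\e^{\ii x\cdot\xi/h}b)=h\,\Phi(\mathcal L)\mathcal L\,(\e^{\ii x\cdot\xi/h}\Lambda^{-1}b)-h\,\Phi(\mathcal L)(\e^{\ii x\cdot\xi/h}D\Lambda^{-1}b)\,.
$$
Both terms on the right have the same form as the left side, with a gain of $h(1+|\xi|)^{-1}$. Iterating this $3n+1$ times and using \eqref{eq:rough}, we get $\|Qu_\xi\|_\infty\lesssim h^{5n/2+1}(1+|\xi|)^{-n-1}$. Hence we may insert the factor $\psi(\xi)$ in \eqref{eq:goal}.

\emph{Step 3. Reduction to a scalar operator.} For $y\in\R^\nu$ let $W(y)=\tau(\exp(sy))=\e^{s\dtau(y)}$, which is unitary. For a smooth scalar function $f(x,y)$ with compact support in $\{|x|,|y|<20\}$ we define the matrix-valued function
$$
[f](x)=\int f(x,y)W(y)\dd y\,.
$$
Let $\Theta(y)=\ad y/(\e^{\ad y}-1)$, which is analytic for small $y$. The formula for the derivative of the exponential map gives $s\,\dtau(Y)W(y)=(\Theta(sy)Y)\cdot\partial_yW(y)$ for $Y\in\g$. Integrating by parts, we find
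$$
\nabla_j([f]v)=[X_jf]v\,,\qquad X_jf=\partial_{x_j}f-\dv_y\big(f\,\Theta(sy)a_j(x)\big)\,,
$$
and consequently
\begin{equation}\label{eq:intertw}
L([f]v)=[h^2\mathcal Pf]v\,,\qquad\mathcal P=-\gamma^{-1}X_j\gamma g^{jl}X_l\,.
\end{equation}
The operator $\mathcal P$ is scalar, has real coefficients and does not involve $\tau$. The coefficients of $\mathcal P+\Delta_x$ are $O(\epsilon)$.

Fix $\vartheta\in C_0^\infty(\{|\eta|<3\})$ on $\R^\nu$ with $\vartheta=1$ for $|\eta|\le2$. We claim that, for every $N$,
\begin{equation}\label{eq:PW}
Z:=(2\pi h)^{-\nu}\iint\e^{\ii y\cdot\eta/h}\vartheta(\eta)\chi_0(y)W(y)\dd\eta\dd y\quad\text{satisfies}\quad\|Z-1\|\lesssim h^N\,.
\end{equation}
The argument is familiar from the Weyl functional calculus \cite{An}. The function $W$ extends to $\C^\nu$ as an entire function with $\|W(y)\|\le\e^{s|\tau||\im y|}$. By the Paley--Wiener--Schwartz theorem and \eqref{eq:scales}, its Fourier transform is supported in the ball of radius $1/h$. Without the factor $\chi_0$, the iterated integral is thus equal to $W(0)=1$. The factor $\chi_0$ changes it by at most $Ch^N$, because the Fourier transform of $\vartheta$ decays rapidly and $\|W(y)\|=1$ for real $y$.

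\emph{Step 4. The WKB construction.} We extend $\mathcal P$ from $\{|x|,|y|\le10\}$ to $\R^{n+\nu}$ by multiplying the coefficients of $\mathcal P+\Delta_x$ by a fixed cut-off function. Let $p(x,y,\xi,\eta)$ be the principal symbol. It is real and equals $|\xi|^2+O(\epsilon)$ for bounded $(\xi,\eta)$. For $|t|,|\xi|,|\eta|\le4$, the bicharacteristic starting at $(x,y,\xi,\eta)$ is at time $t$ above the point $(x+2t\xi,y)+O(\epsilon)$. For small $\epsilon$ this point depends diffeomorphically on $(x,y)$. Hence the eikonal equation
$$
\partial_t\phi+p(x,y,\partial_x\phi,\partial_y\phi)=0\,,\qquad\phi|_{t=0}=x\cdot\xi+y\cdot\eta\,,
$$
has a smooth real solution in this range of parameters, and
\begin{equation}\label{eq:phase}
\phi=x\cdot\xi+y\cdot\eta-t|\xi|^2+O(\epsilon)\,.
\end{equation}
Solving the first $N$ transport equations (see, e.g., \cite[Chapter 10]{Zw}), we obtain an amplitude $b(t,x,y,\xi,\eta)$, polynomial in $h$, with
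$$
(\ii h\partial_t-h^2\mathcal P)(\e^{\ii\phi/h}b)=h^{N+1}\e^{\ii\phi/h}b'\,,\qquad b|_{t=0}=\chi_0(x)\chi_0(y)\,.
$$
All derivatives of $b$ and $b'$ are uniformly bounded, and their supports move along the characteristics. For $|t|,|\xi|\le2$ they are therefore contained in $\{|x|\le19/2,\ |y|\le3/2\}$, where $\mathcal P$ has not been modified.

For $|t|,|\xi|\le2$ we put
$$
U_\xi(t)=\Big[(2\pi h)^{-\nu}\int\e^{\ii\phi/h}\,b\,\vartheta(\eta)\dd\eta\Big]v\,.
$$
Then $U_\xi(0)=\chi_0(x)\e^{\ii x\cdot\xi/h}Zv$. By \eqref{eq:intertw}, the section $(\ii h\partial_t-L)U_\xi$ and its derivatives $(h\partial_x)^{\mathbf m}$ are $\lesssim h^{N+1-\nu}$. Duhamel's formula, \eqref{eq:PW} and \eqref{eq:rough} give
$$
\big\|\e^{-\ii tL/h}u_\xi-U_\xi(t)\big\|_\infty\lesssim h^{N-\nu-n/2}\,.
$$
We choose $N=\nu+n+1$ and recall that $Q=\int\beta(t)\e^{\ii t/h}\e^{-\ii tL/h}\dd t$. Up to an error that is admissible in \eqref{eq:goal}, the integral $\int\psi(\xi)Qu_\xi\dd\xi$ is then equal to $[K]v$, where
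$$
K(x,y)=(2\pi h)^{-\nu}\int\e^{\ii(\phi+t)/h}\,\beta(t)\psi(\xi)\vartheta(\eta)\,b\dd\theta\,,\qquad\theta=(t,\xi,\eta)\in\R^{1+n+\nu}\,.
$$
It remains to show that $|[K](x)v|\lesssim h^{(n+1)/2}$ for each fixed $x$ with $|x|\le10$.

\emph{Step 5. Transference.} For $|y_1|<2$ and $|y_2|<5$ we define $y(y_1,y_2)$ by $\exp(sy_1)\exp(sy)=\exp(sy_2)$. By the Baker--Campbell--Hausdorff formula and $s\le\epsilon$,
\begin{equation}\label{eq:BCH}
y(y_1,y_2)=y_2-y_1+O(\epsilon)\,.
\end{equation}
Let $\mathcal T$ be the operator in $L^2(\R^\nu)$ with kernel
$$
\chi_0(y_1)\,K\big(x,y(y_1,y_2)\big)\,\big|\det\partial_{y_2}y(y_1,y_2)\big|\,,
$$
which is supported in $\{|y_2|<3\}$. Being scalar, $\mathcal T$ has the same norm on Hilbert space valued functions. We apply it to $f(y_2)=\one_{\{|y_2|<3\}}W(y_2)v$. Since $W(y_2)=W(y_1)W(y)$, a change of variables gives
$$
(\mathcal Tf)(y_1)=\chi_0(y_1)\,W(y_1)\,[K](x)v\,.
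$$
As $W$ is unitary, taking $L^2$ norms shows that $|[K](x)v|\lesssim\|\mathcal T\|$.

The kernel of $\mathcal T$ has the form $(2\pi h)^{-\nu}\int\e^{\ii\Psi/h}c\dd\theta$. The amplitude $c(y_1,\theta,y_2)$ is supported in a fixed compact set and has uniformly bounded derivatives. By \eqref{eq:phase} and \eqref{eq:BCH},
$$
\Psi(y_1,\theta,y_2)=x\cdot\xi-t(|\xi|^2-1)+(y_2-y_1)\cdot\eta+O(\epsilon)\,.
$$
Consider the square matrix $\partial^2\Psi/\partial(y_1,\theta)\partial(y_2,\theta)$. Without the error term it splits into two blocks. One pairs $(y_1,\eta)$ with $(y_2,\eta)$ and has determinant $\pm1$. The other is the Hessian of $-t(|\xi|^2-1)$ in $(t,\xi)$, whose determinant has modulus $2^{n+1}|t|^{n-1}|\xi|^2$. On the support of $c$ we have $|t|\ge1/2$ and $|\xi|\ge1/4$. Hence, for small $\epsilon$, the determinant of the full matrix is bounded away from zero there.

This is the non-degeneracy condition of Asada and Fujiwara \cite{AF}. We deduce the bound that we need from H\"ormander's theorem \cite{Ho}. That theorem says that an operator in $L^2(\R^D)$ with kernel $\e^{\ii\Psi'(X,Y)/h}c'(X,Y)$, where $\Psi'$ is real, $c'$ has compact support and $\det\partial_X\partial_Y\Psi'\ne0$ on this support, has norm at most $Ch^{D/2}$. The constant depends only on the size of the support, a lower bound for the determinant, and bounds on finitely many derivatives of $\Psi'$ and $c'$. We take $D=2\nu+n+1$, $X=(y_1,\theta_1)$, $Y=(y_2,\theta_2)$ and
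$$
\Psi'(X,Y)=\Psi(y_1,\theta_1+\theta_2,y_2)\,,\qquad c'(X,Y)=\chi_1(\theta_1)\,c(y_1,\theta_1+\theta_2,y_2)\,,
$$
with a fixed non-zero $\chi_1\in C_0^\infty(\R^{1+n+\nu})$. Then $\partial_X\partial_Y\Psi'$ is exactly the matrix considered above. For a sufficiently large fixed ball $B$, this operator maps $f(y_2)\one_B(\theta_2)$ to $(2\pi h)^\nu\chi_1(\theta_1)(\mathcal Tf)(y_1)$ for every $f\in L^2(\R^\nu)$. We conclude that
$$
\|\mathcal T\|\lesssim h^{-\nu}h^{D/2}=h^{\frac{n+1}2}\,.
$$
This proves \eqref{eq:goal}, and with it Lemma \ref{lem:kernel}. \qed

\end{document}
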